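\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Harmonic functions and the equality of quenched and averaged large deviations for random walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nearest-neighbor random walk in a uniformly elliptic i.i.d.\ environment on $\mathbb Z^d$, $d\ge1$, with no assumption of ballisticity or low disorder. Let $\Lambda_q$ and $\Lambda_a$ be the quenched and averaged logarithmic moment generating functions. For every $\theta$ that does not minimize $\Lambda_a$, we prove that $\Lambda_q(\theta)=\Lambda_a(\theta)$ if and only if the $\theta$-tilted kernel has a positive harmonic function. The h-transform then has an invariant measure equivalent to the law of the environment, and it gives the unique minimizer of Rosenbluth's variational formula in its original form. When $d\le3$, equality holds only if the tilted kernel is already Markov.
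\end{abstract}

\section{Introduction}

\subsection{The model}

Let $U:=\{\pm e_i\}_{i=1}^d$, and write $|\cdot|$ for the $\ell^1$ norm. An environment $\omega=(\omega_x)_{x\in\mathbb Z^d}\in\Omega$ assigns a probability vector $\omega_x=(\pi(x,x+z))_{z\in U}$ to each site. Its law is $\PP$, and the shifts are $(T_y\omega)_x:=\omega_{x+y}$. Our only standing assumption is that
\begin{equation}\label{ass}
\text{the $\omega_x$ are i.i.d., and $\pi(0,z)\ge\delta$ for some $\delta>0$ and all $z\in U$.}
\end{equation}
Random walk in a random environment (RWRE) is the Markov chain $(X_n)$ with transition probabilities $\pi$. Started at the origin, it has quenched law $P_o^\omega$ and averaged law $P_o:=\E P_o^\omega$.

An \emph{environment kernel} is a measurable $\hat\pi:\Omega\times U\to(0,1)$ with $\sum_z\hat\pi(\cdot,z)=1$. It defines a Markov chain on $\Omega$ that moves from $\omega$ to $T_z\omega$ with probability $\hat\pi(\omega,z)$.

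\subsection{Summary of results}

\subsubsection{Summary of previous results}
The velocity $X_n/n$ satisfies quenched and averaged large deviation principles (LDPs), with rate functions $I_q\ge I_a$. Suppose that $d\ge4$ and that Sznitman's condition (T) holds. For $\xi$ in a small open set near the typical velocity, Yilmaz \cite{Yh} constructs a positive harmonic function for the tilted kernel. Its h-transform describes the walk conditioned to have velocity $\xi$. He asks whether the associated invariant measure is absolutely continuous relative to $\PP$, and whether the link between h-transforms and large deviations holds more generally.

\subsubsection{Summary of our results}
Consider any velocity $\xi$ in the interior of the domain of $I_a$ such that $I_a$ is not affine on $[0,\xi]$. We prove that the harmonic function exists exactly when $I_q(\xi)=I_a(\xi)$, and that the invariant measure is then equivalent to $\PP$. There is no restriction on the dimension, the disorder or the size of the tilt. Boundary points of the set where the rate functions agree are included. For $d\le3$, we find this set explicitly.

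\section{Previous results on large deviations for RWRE}

\subsection{The LDPs and Rosenbluth's variational formula}

Varadhan \cite{V} proves both LDPs under \eqref{ass}. The rate functions are convex, and they are finite exactly on $\mathcal D:=\{|\xi|\le1\}$. Their convex conjugates are
\[
\Lambda_q(\theta)=\lim_n\frac1n\log E_o^\omega[e^{\ip\theta{X_n}}]\quad\text{($\PP$-a.s.)},\qquad
\Lambda_a(\theta)=\lim_n\frac1n\log E_o[e^{\ip\theta{X_n}}].
\]
Let $\bar\Lambda(\theta):=\log\operatorname{ess\,sup}\sum_z\pi(0,z)e^{\ip\theta z}$, so that $\Lambda_q\le\Lambda_a\le\bar\Lambda$. Varadhan also computes the rates at the origin:
\begin{equation}\label{origin}
-I_q(0)=-I_a(0)=\min\Lambda_a=\inf\bar\Lambda.
\end{equation}

For $\xi$ in the interior of $\mathcal D$, Rosenbluth's formula \cite{R,Yq} reads
\begin{equation}\label{ros}
I_q(\xi)=\inf H(\hat\pi,\Q),\qquad H(\hat\pi,\Q):=\int\sum_z\hat\pi(\omega,z)\log\frac{\hat\pi(\omega,z)}{\pi(0,z)}\,d\Q .
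\end{equation}
The infimum is over environment kernels $\hat\pi$ and $\hat\pi$-invariant probability measures $\Q\ll\PP$ whose mean step $\int\sum_z\hat\pi(\cdot,z)z\,d\Q$ is $\xi$. Kernels that agree $\PP$-a.s.\ are identified.

\begin{lemma}[Kozlov \cite{K}]\label{koz}
An environment kernel has at most one invariant probability measure $\Q\ll\PP$. If it exists, then it is equivalent to $\PP$, and the stationary chain is ergodic.
\end{lemma}

\subsection{Comparing the quenched and the averaged rate functions}

Under condition (T) of \cite{S}, $I_a$ is analytic and strictly convex on an open set near the typical velocity $\xi_o$; see \cite{PZ,Ya}. If also $d\ge4$, then $\Lambda_q=\Lambda_a$ on an open set $\mathcal C_{eq}$ of small tilts, and $I_q=I_a$ on $\mathcal A_{eq}:=\nabla\Lambda_a(\mathcal C_{eq})$; see \cite{Ye}. For $d\ge4$, Bazaes, Mukherjee, Ram\'irez and Saglietti \cite{BMRS} replace (T) by low disorder. They obtain $I_q=I_a$ on a given compact subset of the interior of $\mathcal D\setminus\{0\}$.

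For $d=2,3$, Yilmaz and Zeitouni \cite{YZ} give a perturbative class of walks for which $I_q$ and $I_a$ do not coincide on any neighborhood of $\xi_o$. The case $d=1$ is treated in \cite{CGZ}.

\subsection{Harmonic functions and invariant measures}

Assume $d\ge4$, (T) and $\theta\in\mathcal C_{eq}$. Theorem 3.1 of \cite{Yh} gives a positive $h\in L^2(\PP)$ such that, $\PP$-a.s.,
\begin{equation}\label{harm}
h(\omega)=\sum_{z\in U}\pi(0,z)e^{\ip\theta z-\Lambda_a(\theta)}h(T_z\omega).
\end{equation}
Any positive solution defines an environment kernel, its h-transform
\begin{equation}\label{doob}
\hat\pi^\theta(\omega,z):=\pi(0,z)e^{\ip\theta z-\Lambda_a(\theta)}\frac{h(T_z\omega)}{h(\omega)}.
\end{equation}
Theorem 3.3 of \cite{Yh} gives a unique $\hat\pi^\theta$-invariant measure that is absolutely continuous on the $\sigma$-algebra of each half-space $\{\ip x{e_1}\ge-n\}$. The resulting pair minimizes a modified form of \eqref{ros}. Related questions for space--time environments are studied in \cite{RSY}.

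Full absolute continuity has since been proved for the untilted walk. We need only the following case.

\begin{theorem}[\cite{A} for $d=1$, \cite{P} for $d=2,3$, \cite{BCR} for $d\ge4$]\label{untilted}
Assume \eqref{ass} and that the walk is nonnestling, that is, $\operatorname{ess\,inf}\sum_z\pi(0,z)\ip uz>0$ for some $u$. Then the kernel $\pi(0,z)$ has an invariant probability measure equivalent to $\PP$.
\end{theorem}

\subsection{Related results for polymers}

The closest analog of our main theorem is due to Junk and Lacoin \cite{JL1,JL2}. For the simple random walk directed polymer, they prove that weak disorder holds whenever the quenched and annealed free energies agree. At the $L^2$ critical point, their result relies on estimates for the random walk pinning model \cite{BS,BT}.

We borrow several ideas from this literature. Section \ref{s:tame} adapts the size-biasing and rare-stretch argument of \cite{JL1}; see also \cite{B}. Section \ref{s:trunc} uses the principle, due to Carmona and Hu \cite{CH} and used in \cite{JL1}, that the overlap grows outside the $L^2$ region. The passage from $L^1$ to $L^p$ follows Junk \cite{J}. The bridge decomposition of Section \ref{s:ren} is modeled on the one for walks in random potentials \cite{F,IV}, where strong disorder in $d\le3$ is treated in \cite{Z}.

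In RWRE, paths backtrack and their weights are not monotone in the environment. We use a truncation argument and a third moment inequality in place of the pinning estimates.

\section{Our results}

Define
\[
\mathcal C:=\{\theta\in\mathbb R^d:\Lambda_a(\theta)>\min\Lambda_a\}.
\]
Call $\theta$ \emph{degenerate} if $\sum_z\pi(0,z)e^{\ip\theta z}$ is $\PP$-a.s.\ constant.

\subsection{Existence of harmonic functions}

\begin{theorem}\label{main}
Assume \eqref{ass}. For every $\theta\in\mathcal C$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda_q(\theta)=\Lambda_a(\theta)$;
\item[(b)] equation \eqref{harm} has a measurable solution $h:\Omega\to(0,\infty)$.
\end{itemize}
When they hold, $h$ is unique up to a constant factor, and $h\in L^p(\PP)$ for some $p>1$. If $d\le3$, then they hold if and only if $\theta$ is degenerate.
\end{theorem}

\subsection{Regularity of the averaged rate function}

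\begin{theorem}\label{reg}
Assume \eqref{ass}. On $\mathcal C$, the function $\Lambda_a$ is analytic with positive definite Hessian. Its gradient maps $\mathcal C$ bijectively onto the open set
\[
\mathcal A:=\{\xi\in\operatorname{int}\mathcal D:\ I_a\text{ is not affine on }[0,\xi]\},
\]
where $I_a$ is analytic and strictly convex. For $\theta\in\mathcal C$ and $\xi=\nabla\Lambda_a(\theta)$, we have $I_q(\xi)=I_a(\xi)$ if and only if $\Lambda_q(\theta)=\Lambda_a(\theta)$.
\end{theorem}

\begin{corollary}\label{low}
Assume \eqref{ass} and $d\le3$. Unless the environment is deterministic, $I_a<I_q$ on an open subset of $\mathcal A$ of full Lebesgue measure.
\end{corollary}

\subsection{The unique minimizer of Rosenbluth's variational formula}

\begin{theorem}\label{min}
Assume \eqref{ass}. Let $\xi\in\mathcal A$ satisfy $I_q(\xi)=I_a(\xi)$, and set $\theta:=\nabla I_a(\xi)$. There is a positive solution $h^*$ of
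\begin{equation}\label{adj}
h^*(\omega)=\sum_{z\in U}h^*(T_{-z}\omega)\,\pi(-z,0)e^{\ip\theta z-\Lambda_a(\theta)}
\end{equation}
with $\E[hh^*]=1$. The measure $d\Q_\xi:=hh^*d\PP$ is $\hat\pi^\theta$-invariant and equivalent to $\PP$. The pair $(\hat\pi^\theta,\Q_\xi)$ is the unique minimizer of \eqref{ros}.
\end{theorem}

\subsection{Some questions and comments}

\begin{enumerate}
\item In the setting of \cite{Yh}, the gradient of $\Lambda_a$ does not vanish on $\mathcal C_{eq}$, so $\mathcal C_{eq}\subset\mathcal C$. By uniqueness, our $h$ and $\Q_\xi$ are the objects constructed there. Theorem \ref{min} therefore answers the absolute continuity question of \cite{Yh} and removes the need to modify \eqref{ros}.

\item The restriction to $\mathcal C$ cannot be dropped. By \eqref{origin}, $\Lambda_q=\Lambda_a$ everywhere outside $\mathcal C$, but \eqref{harm} need not have a positive solution there; see Section \ref{s:ex}.

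\item For $d\ge4$, we do not determine the shape of the set $\{\Lambda_q=\Lambda_a\}$ or the best exponent $p$. We do not decide whether \eqref{ros} can be attained when $I_a(\xi)<I_q(\xi)$, and we do not discuss Varadhan's variational formula for $I_a$.
\end{enumerate}

Theorem \ref{reg} is proved in Section \ref{s:av}. Section \ref{s:harm} contains the main work, which is the construction of $h$ and $h^*$. The remaining statements are proved in Section \ref{s:qu}.

\section{Proof of our results on averaged large deviations}\label{s:av}

Fix $\theta\in\mathcal C$. Constants $c,C>0$ may depend on $\PP$ and $\theta$, and $c_L,C_L$ may also depend on $L$. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Path weights in slabs}

Set $w(x,z):=\pi(x,x+z)e^{\ip\theta z-\Lambda_a(\theta)}$. The weight $w(\gamma)$ of a path is the product of the weights of its steps. Let $\Xi_t$ be the total weight of the paths of length $t$ from $0$. Then $\frac1t\log\E\Xi_t\to0$ and $\frac1t\log\Xi_t\to\Lambda_q(\theta)-\Lambda_a(\theta)$ a.s.

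By \eqref{origin}, the open set $\{\bar\Lambda<\Lambda_a(\theta)\}$ is nonempty. It does not contain $\theta$, so it contains a point $\theta-au$, where $a>0$ and $u\in\mathbb Z^d$ has coprime coordinates. Hence, for some $m>0$,
\begin{equation}\label{mass}
\sum_zw(x,z)e^{-a\ip uz}\le e^{-m}.
\end{equation}
Replacing $\Omega$ by the support of $\PP$, we may assume this for every $\omega$. Call $\ip ux$ the \emph{height} of $x$. By \eqref{mass},
\begin{equation}\label{len}
\text{the paths of length $t$ from $x$ that gain height at most $r$ weigh at most $e^{ar-mt}$ in total.}
\end{equation}
In particular, the total weight $G(x,y)$ of all paths from $x$ to $y$ satisfies
\begin{equation}\label{green}
G(x,y)\le Ce^{a\ip u{y-x}-m|y-x|}.
\end{equation}
The constant does not depend on $\omega$. Thus a piece of path whose endpoints have comparable heights can be summed out at bounded cost.

Let $R:=\max_i|u_i|$ and choose $z_*\in U$ with $\ip u{z_*}=R$. Define
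\[
S:=\{x:0\le\ip ux<R\},\qquad x_n:=x+nz_*\quad(x\in S),\qquad S_n:=S+nz_*.
\]
We call $S_n$ the $n$th \emph{layer}. A step changes the layer by at most one. Let $\F_n$ be the $\sigma$-algebra generated by the environment in layers $\le n$.

For $k<n$, define two matrices indexed by $x,y\in S$:
\begin{itemize}
\item $Z_{k,n}(x,y)$ is the weight of the paths from $x_{k+1}$ to $y_n$ that stay in layers $k+1,\dots,n$;
\item $Q_{k,n}(x,y)$ is the weight of the paths from $x_k$ to $y_n$ whose first step enters $S_{k+1}$ and which never enter $S_{n+1}$.
\end{itemize}
Let $Z_{k,k}$ and $Q_{k,k}$ be the identity. Both $Z_{k,n}$ and $Q_{k,n}$ are $\F_n$-measurable, and $Z_{k,n}$ is independent of $\F_k$.

By \eqref{green}, we can fix a matrix $\cE(x,y):=Ce^{-m|x-y|}$, with $C\ge1$, that dominates $G(x_k,y_j)$ whenever $|k-j|\le1$. It is bounded on every $\ell^p(S)$. Inequalities between matrices are entrywise. The letters $\phi,\psi,\kappa,\nu$ denote nonnegative row vectors, and $\delta_0$ is the unit vector at $0$.

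\begin{lemma}\label{ker}
For $k\le j\le n$,
\begin{equation}\label{cut}
Q_{k,n}=Q_{k,j}Q_{j,n},\qquad cZ_{k,n}\le Q_{k,n}\le\cE Z_{k,n},\qquad cZ_{k,j}Z_{j,n}\le Z_{k,n}\le Z_{k,j}\cE Z_{j,n}.
\end{equation}
For $n\ge1$,
\begin{equation}\label{GZ}
G(0,y_n)\le(\cE Z_{0,n}\cE)(0,y).
\end{equation}
For $k\le i<r\le j\le n$, the paths counted in $Q_{k,n}(x,y)$ that visit $v_r$ weigh at most
\begin{equation}\label{visit}
C^{j-i}(Q_{k,i}\cE)(x,v)\,(\cE Z_{j,n})(v,y).
\end{equation}
\end{lemma}

\begin{proof}
For the identity, cut the path just before its first entrance into $S_{j+1}$. For the lower bounds, insert a step $z_*$.

For the upper bound on $Z_{k,n}$, cut just before the first entrance into $S_{j+1}$, and again just after the last step from $S_j$ to $S_{j+1}$. Bound the middle piece by $G$. The upper bound on $Q_{k,n}$ needs only the second cut, with $j=k$.

For \eqref{visit}, cut just before the first entrance into $S_{i+1}$, at the first visit to $v_r$, and just after the last step from $S_j$ to $S_{j+1}$ (at the endpoint if $j=n$). For \eqref{GZ}, cut at the first visit to $S_n$ and just after the last earlier step from $S_0$ to $S_1$.
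\end{proof}

For $p\in[1,3]$, define
\[
f_t(p):=\sum_y\E[Z_{0,t}(0,y)^p].
\]
Call $p$ \emph{tame} if $\sup_tf_t(p)<\infty$. Finally, let $\bar Z_t:=\E Z_{0,t}$.

\begin{lemma}\label{mom}
Uniformly in $p\in[1,3]$, $x\in S$ and $\F_k$-measurable $\phi$,
\begin{gather}
\sum_y\E[Z_{0,t}(x,y)^p]\asymp\sum_y\E[Z_{0,t}(y,x)^p]\asymp f_t(p),\qquad f_{s+t}(p)\ge cf_s(p)f_t(p),\label{super}\\
c\|\phi\|_p^p\,f_{n-k}(p)\le\E\big[\|\phi Q_{k,n}\|_p^p\,\big|\,\F_k\big]\le C\|\phi\|_1^p\,f_{n-k}(p).\label{M}
\end{gather}
If $p$ is not tame, then $f_t(p)$ grows exponentially along a subsequence. The set of such $p$ is open in $[1,3]$. Moreover, $f_t(1)\asymp1$.
\end{lemma}

\begin{proof}
The union of two adjacent layers is connected, since any step can be made inside it after a suitable move $\pm z_*$. So, for $t\ge2$, moving $x$ or $y$ by a bounded distance changes $Z_{0,t}(x,y)$ by a bounded factor. The set $S$ consists of $R$ cosets of the lattice $\{\ip u\cdot=0\}$. Translation invariance under this lattice gives the comparisons in \eqref{super}, which are trivial for $t\le1$.

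The inequality in \eqref{super} and the lower bound in \eqref{M} follow from \eqref{cut} and $(\sum a_i)^p\ge\sum a_i^p$. The upper bound in \eqref{M} follows from \eqref{cut} and Minkowski's inequality. By \eqref{super}, $p$ fails to be tame exactly when $cf_t(p)>1$ for some $t$. This condition is open, and it forces exponential growth.

By \eqref{cut}, $f_{s+t}(1)\asymp f_s(1)f_t(1)$. Hence $f_t(1)\asymp e^{\alpha t}$ for some $\alpha$. By \eqref{len}, $f_n(1)\le1+\sum_{t\le Cn}\E\Xi_t$, so $\alpha\le0$. Again by \eqref{len}, for large $t$,
\begin{equation}\label{Xi}
\Xi_t\le e^{-mt/2}+\sum_{n\ge ct}\sum_{y\in S}G(0,y_n).
\end{equation}
If $\alpha<0$, then \eqref{GZ} makes $\E\Xi_t$ exponentially small, which is false.
\end{proof}

\subsection{Regeneration times under the tilt}\label{s:ren}

A path $(\gamma_0,\dots,\gamma_t)$, $t\ge1$, is a \emph{bridge} if $\ip u{\gamma_0}\le\ip u{\gamma_i}<\ip u{\gamma_t}$ for all $i<t$. Let $B(x,y)$ be the weight of the bridges from $x$ to $y$. For $t\ge1$ and $x,y\in S$, adding a step $z_*$ at each end of a path shows the first of the bounds
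\begin{equation}\label{ZB}
Z_{0,t}(x,y)\le CB(x,y_{t+1}),\qquad B(0,y_t)\le Z_{-1,t}(0,y).
\end{equation}
The second is immediate.

Every bridge is uniquely a concatenation of \emph{irreducible} bridges, which cannot be split further. The mean weight factorizes over these pieces. Hence $b_n:=\sum_{\ip uy=n}\E B(0,y)$, with $b_0:=1$, satisfies a renewal equation. By \eqref{ZB} and $f_t(1)\asymp1$, the sequence $b_n$ is bounded, and its sum over the heights of any distant layer is bounded below. Therefore
\begin{equation}\label{one}
\sum_{\gamma\text{ irreducible from }0}\E w(\gamma)=1.
\end{equation}

Let $\bP$ be the law of the infinite path $X$ obtained by concatenating i.i.d.\ irreducible bridges with law $\E w(\cdot)$. Let $\tau_j$ be the time at which the $j$th one ends, and set $Y_j:=X_{\tau_j}$. For every bridge $\gamma$ from $0$ of length $t$,
\begin{equation}\label{law}
\bP\big(X_{[0,t]}=\gamma,\ t\in\{\tau_j\}\big)=\E w(\gamma).
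\end{equation}

Every $y$ of height at least $3R$ is the endpoint of irreducible bridges of infinitely many lengths. Indeed, travel from $0$ to $y-z_*$, back to $0$, and to $y-z_*$ again, always staying between the heights of these two points. Repeat the loop at will and then step to $y$. So $Y_1$ is not supported on an affine hyperplane, and $\ip u{Y_1}$ is aperiodic. The renewal theorem gives $b_n\to b_\infty>0$.

\begin{lemma}\label{exp}
$\bE[e^{c\tau_1}]<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a bridge of length $t$ from $0$ to $x$, or the trivial path. We claim that, for integers $r,s\ge0$,
\begin{equation}\label{back}
\bP\big(X_{[0,t]}=\gamma,\ \ip u{X_{t'}-x}\le r\text{ for some }t'\ge t+s\big)\le Ce^{ar-ms/2}\,\E w(\gamma).
\end{equation}
By the renewal theorem and \eqref{law}, $b_\infty$ times the left-hand side is the limit, as $n\to\infty$, of the mean weight of the bridges to height $n$ with this property. Cut such a bridge at time $t$, and again one step after the last such $t'$. Let $x'$ be the second cut point.

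By \eqref{len}, the middle pieces weigh at most $Ce^{ar-m\max(s,|x'-x|)}$ in every environment. The weight of the final pieces is independent of $w(\gamma)$. Its mean is at most $C$, because a preliminary step from $x'-z_*$ turns these pieces into bridges. Summing over $x'$ gives \eqref{back}.

Call a time a \emph{record} if the height then exceeds all earlier heights. By \eqref{law} and \eqref{back} with $r=s=0$, we have $\bP(X_{[0,t]}=\gamma)\asymp\E w(\gamma)$. Thus, at a stopping time $\sigma$ that is a record, the following hold conditionally on the past:
\begin{itemize}
\item[(i)] with probability at least $c$, the path never drops below its current height;
\item[(ii)] the probability that $\ip u{X_{t'}-X_\sigma}\le r$ for some $t'\ge\sigma+s$ is at most $Ce^{ar-ms/2}$.
\end{itemize}

We now use the scheme of \cite{SZ}. Let $\sigma_1$ be the first positive record. Let $\sigma_i'$ be the first time after $\sigma_i$ at which the height is below $\ip u{X_{\sigma_i}}$, and let $\sigma_{i+1}$ be the first record after $\sigma_i'$. Then $\tau_1$ is the first $\sigma_i$ with $\sigma_i'=\infty$.

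Fix a large integer $K$. If $\sigma_i'<\infty$ and $\sigma_{i+1}-\sigma_i>Ks$, then either $\sigma_i'-\sigma_i\ge s$ or $\ip u{X_{\sigma_i+Ks}-X_{\sigma_i}}\le Rs$. By (ii), both events have conditional probability at most $Ce^{-cs}$. Together with (i), this gives, for small $\varepsilon>0$,
\[
\bE\big[e^{\varepsilon(\sigma_{i+1}-\sigma_i)},\ \sigma_i'<\infty\,\big|\,X_{[0,\sigma_i]}\big]\le1-c/2.
\]
Since $\sigma_1$ also has an exponential tail by (ii), the lemma follows by summing over $i$.
\end{proof}

\begin{lemma}\label{llt}
The row and column sums of $\bar Z_t$ are $\asymp1$, and its entries are at most $C(1+t)^{-(d-1)/2}$. If $0\le\nu\le\delta_0\cE\bar Z_t$ and $\|\nu\|_1\ge\varepsilon$, then $\|\nu\|_2^2\ge c(\varepsilon)(1+t)^{-(d-1)/2}$. The same holds for the transpose of $\bar Z_t$.
\end{lemma}

\begin{proof}
The sums are controlled by Lemma \ref{mom}. By \eqref{law}, $\E B(0,y)=\sum_{j\ge1}\bP(Y_j=y)$. Let $n=\ip uy$ and $\mu=\bE\ip u{Y_1}$, and split $Y_j$ into two halves. If $Y_j=y$, then the height of one half deviates from its mean by at least $|n-\mu j|/2$. Apply Markov's inequality to that half, and the standard bound $\sup_x\bP(Y_i=x)\le Ci^{-d/2}$ to the other:
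\[
\bP(Y_j=y)\le Cj^{-d/2}\big(1+|n-\mu j|/\sqrt j\big)^{-d-2}.
\]
The sum over $j\le n$ is at most $Cn^{-(d-1)/2}$. Now use \eqref{ZB}.

At most $R$ of the points $Y_j$ lie in a given layer. Doob's inequality for $Y_j-j\bE Y_1$ and \eqref{ZB} therefore give
\[
\sum_y\bar Z_t(x,y)\,|y-x-tv|^2\le C(1+t),\qquad v:=\frac R\mu\bE Y_1-z_*.
\]
So half of the mass of $\nu$ lies on $C(\varepsilon)(1+t)^{(d-1)/2}$ points, and the Schwarz inequality applies. Translation invariance gives the statement for the transpose.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}

For $\theta'$ near $\theta$, inequality \eqref{mass} holds with the same $a$ and $u$ and a smaller $m$. So \eqref{one} holds at $\theta'$, that is,
\[
\bE\exp\{\ip{\theta'-\theta}{Y_1}-(\Lambda_a(\theta')-\Lambda_a(\theta))\tau_1\}=1.
\]
By Lemma \ref{exp} and the implicit function theorem, $\Lambda_a$ is analytic near $\theta$. Its gradient is $\xi=\bE Y_1/\bE\tau_1$, and its Hessian is $\operatorname{Cov}(Y_1-\xi\tau_1)/\bE\tau_1$. The latter is positive definite, since $(Y_1,\tau_1)$ is not supported on a hyperplane.

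Hence $\nabla\Lambda_a$ is an analytic diffeomorphism of $\mathcal C$ onto an open subset of $\mathcal D\setminus\{0\}$. There, $I_a$ is analytic with positive definite Hessian, so this set is contained in $\mathcal A$. Conversely, let $\xi\in\operatorname{int}\mathcal D$ lie outside this set. A subgradient of $I_a$ at $\xi$ must minimize $\Lambda_a$, so it is also a subgradient at $0$. Thus $I_a$ is affine on $[0,\xi]$.

Finally, $\xi=\nabla\Lambda_a(\theta)$ is the unique maximizer of $\ip\theta\cdot-I_a$. Since $I_q\ge I_a$, the maximum of $\ip\theta\cdot-I_q$ equals $\Lambda_a(\theta)$ if and only if $I_q(\xi)=I_a(\xi)$. \qed

\section{Proof of the existence of harmonic functions}\label{s:harm}

We first show that $\Lambda_q(\theta)=\Lambda_a(\theta)$ implies that some $p>1$ is tame. We then prove a variance lower bound that controls the cases where $2$ or $3$ is tame. Finally, a truncation gives an $L^2$-bounded minorant of the partition function, from which we construct $h$ and $h^*$.

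\subsection{A bounded moment}\label{s:tame}

\begin{proposition}\label{tame}
Let $\varepsilon:=1/(8d+16)$. If $\Lambda_q(\theta)=\Lambda_a(\theta)$, then $1+\varepsilon$ is tame.
\end{proposition}

\begin{proof}
Extend $\bP$ to include an environment. Given $X$, the sites are independent, and the law of $\omega_x$ is tilted by the product of the weights of the steps that $X$ takes from $x$. The $j$th \emph{block} consists of the $j$th irreducible bridge and the environment at heights in $[\ip u{Y_{j-1}},\ip u{Y_j})$, both seen from $Y_{j-1}$. The blocks are i.i.d.

Let $N_{i,j}:=B(Y_i,Y_j)>0$ for $i<j$, and $N_{i,i}:=1$. Then $N_{i,j}$ depends only on blocks $i+1,\dots,j$, and $N_{i,k}\ge N_{i,j}N_{j,k}$. By \eqref{law}, for $F\ge0$,
\begin{equation}\label{bias}
\sum_{j\ge1}\bE F(Y_j,N_{0,j})=\sum_{y\ne0}\E\big[B(0,y)F(y,B(0,y))\big].
\end{equation}
In particular,
\begin{equation}\label{neg}
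\sum_{j\ge1}\bE\big[N_{0,j}^{-1}(1+|Y_j|)^{-d-1}\big]\le C.
\end{equation}

Suppose that $1+\varepsilon$ is not tame. By \eqref{ZB} and \eqref{bias}, $f_t(1+\varepsilon)\le C\sum_{j\le Ct}\bE N_{0,j}^\varepsilon$. So $\bE N_{0,L}^\varepsilon>1$ for some $L$. By convex duality, the Cram\'er rate function of $\log N_{0,L}$ is smaller than $\varepsilon x$ at some $x>0$. Cram\'er's theorem \cite[Corollary 2.2.19]{DZ} then gives, for large $k$,
\[
\bP(N_{0,kL}\ge e^{kx})\ge e^{-\varepsilon kx}.
\]

Take $n:=kL\lceil e^{\varepsilon kx}\rceil$ and divide the first $n$ blocks into stretches of length $kL$. With probability at least $1/2$, some stretch $[i,i+kL]$ has $N_{i,i+kL}\ge e^{kx}$. Let $M:=\max_{0\le i\le j\le n}\log(1/N_{i,j})\ge0$. Then
\[
e^M\le(1+\tau_n)^{d+1}\Big(1+\sum_{0\le i<j\le n}N_{i,j}^{-1}(1+|Y_j-Y_i|)^{-d-1}\Big).
\]
By \eqref{neg} and Jensen's inequality, $\bE M\le(d+2)\log n+C$. Consequently, for large $k$,
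\[
\bE\log N_{0,n}\ge\frac{kx}2-2\bE M\ge\frac{kx}4-O(\log k)>0.
\]

By \eqref{neg} and the Schwarz inequality, every $\bE N_{0,j}^{-1/2}$ is finite. Hence $\bE N_{0,n}^{-2\alpha}<1$ for some $\alpha\in(0,1/4)$. Supermultiplicativity gives $\bE N_{0,j}^{-2\alpha}\le Ce^{-cj}$ for all $j$. By \eqref{bias} and Lemma \ref{exp},
\[
\sum_{|y|>r}\E[B(0,y)^{1-\alpha}]\le\sum_j\big(\bE N_{0,j}^{-2\alpha}\big)^{1/2}\,\bP(\tau_j>r)^{1/2}\le Ce^{-cr}.
\]
Now \eqref{Xi}, \eqref{GZ}, \eqref{ZB} and the subadditivity of $s\mapsto s^{1-\alpha}$ give $\E[\Xi_t^{1-\alpha}]\le Ce^{-ct}$. By the Borel--Cantelli lemma, $\Lambda_q(\theta)<\Lambda_a(\theta)$.
\end{proof}

\subsection{A lower bound on the variance}

\begin{proposition}\label{noise}
Suppose that $\theta$ is not degenerate.
\begin{itemize}
\item[(a)] If $2$ is tame, then $d\ge4$.
\item[(b)] If $3$ is tame, then $\sum_tf_t(2)^2<\infty$.
\end{itemize}
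\end{proposition}

\begin{proof}
\emph{Step 1: favorable boxes.} We claim that $\PP(\sum_zw(0,z)>1)>0$. Otherwise, $w$ is the kernel of a killed walk, and $\E\sum_zw(0,z)<1$ by nondegeneracy. This walk meets a fresh site whenever it first enters a layer. So its averaged probability of crossing $n$ layers is exponentially small. By \eqref{green}, so is $f_n(1)$, contrary to Lemma \ref{mom}.

Choose numbers $w^-(z)>0$ with sum $e^{2c_1}>1$ such that $\PP(w(0,\cdot)\ge w^-)>0$. By \eqref{mass} and Jensen's inequality, the homogeneous walk with step law $e^{-2c_1}w^-$ has positive drift in height. For large $L$, with probability at least $c$, it goes from $x_{k+1}$ to $S_{k+L}$ within $C_1L$ steps and never drops below its initial height. This takes at least $L-1$ steps.

Let $D_x$ be the set of sites in layers $k+1,\dots,k+L$ within distance $C_1L$ of $x_{k+1}$. Let $\mathcal G_x$ be the event that $w(y,\cdot)\ge w^-$ for every $y\in D_x$. There are at most $CL^d$ possible endpoints. Hence, for large $L$, there is a deterministic $v(x)\in S$ with the following property: on $\mathcal G_x$, the paths in $D_x$ from $x_{k+1}$ to $v(x)_{k+L}$ weigh at least $e^{c_1L}$.

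\emph{Step 2: the effect of one box.} Fix $r\in\{2,3\}$ and $N=k+L+t$ with $k,t\ge0$. Set
\[
\phi:=\delta_0Q_{0,k},\qquad\psi:=\delta_0Q_{0,N}=\phi Q_{k,N},\qquad\partial_xF:=\E[F\,|\,\F_k,\mathcal G_x]-\E[F\,|\,\F_k].
\]
Let $\zeta:=\bar Z_t$ if $r=2$, and $\zeta:=Z_{k+L,N}$ if $r=3$. Put $\chi_t:=\sum_y\E[\zeta(0,y)^2]$. In both cases,
\[
\sum_y\E[\zeta(x,y)Z_{k+L,N}(x',y)]=\sum_y\E[\zeta(x,y)\zeta(x',y)].
\]
As in Lemma \ref{mom}, this is $\asymp\chi_t$ when $x'=x$. By the Schwarz inequality, it is at most $C\chi_t$ in general.

Define $\Delta(x):=\partial_x\sum_y\zeta(v(x),y)\psi(y)$. We claim that
\begin{equation}\label{gain}
\Delta(x)\ge\chi_t\big(ce^{c_1L}\phi(x)-(\phi\Gamma)(x)\big),\qquad\Gamma(x',x):=\min\{C,\,C^Le^{-m|x-x'|}\}.
\end{equation}
Paths that avoid $D_x$ do not contribute to $\Delta(x)$. Given $\mathcal G_x$, the paths from Step 1, joined by steps $z_*$ to those counted in $\phi(x)$ and $Z_{k+L,N}(v(x),\cdot)$, give the positive term.

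It remains to bound the contribution, given only $\F_k$, of the paths in $Q_{k,N}(x',\cdot)$ that visit $D_x$. It is at most $C\chi_t$, because $Q_{k,N}\le Q_{k,k+L}\cE Z_{k+L,N}$ and $f_L(1)\le C$. It is also at most $C^Le^{-m|x-x'|}\chi_t$, by \eqref{visit} with $i=k$ and $j=k+L$. This proves \eqref{gain}.

The row and column sums of $\Gamma$ are at most $CL^d$. By H\"older's inequality,
\[
\sum_x\phi(x)^{r-2}(\phi\Gamma)(x)^2\le(CL^d)^2\|\phi\|_r^r.
\]
Fix $L$ so large that $ce^{c_1L}-CL^d\ge1$. Then \eqref{gain} and the triangle inequality give
\begin{equation}\label{Del}
\sum_x\phi(x)^{r-2}\Delta(x)^2\ge\chi_t^2\|\phi\|_r^r.
\end{equation}

\emph{Step 3: the case $r=2$.} The events $\mathcal G_x$ split into $C_L$ families, each consisting of independent events. Orthogonality of martingale increments and Bessel's inequality give
\[
L\,\E[\psi(y)^2]\ge\sum_{k=0}^{N-L}\E\operatorname{Var}\big(\E[\psi(y)|\F_{k+L}]\,\big|\,\F_k\big)\ge c_L\sum_{k=0}^{N-L}\sum_x\E[(\partial_x\psi(y))^2].
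\]
Also, $\Delta(x)^2\le C\chi_t\sum_y(\partial_x\psi(y))^2$. By \eqref{Del} and \eqref{M}, we obtain the case $r=2$ of
\begin{equation}\label{renew}
f_N(r)\ge c_L\sum_{k=0}^{N-L}f_k(r)\,\chi_{N-L-k}^{r-1}.
\end{equation}

\emph{Step 4: the case $r=3$.} Let $\gamma$ be a path counted in $\psi(y)$, and let $\E_\gamma$ denote expectation under $\PP$ tilted by $w(\gamma)$. Orthogonality of martingale increments under $\E_\gamma$ gives
\begin{equation}\label{cubic}
L\,\E[w(\gamma)\psi(y)^2]\ge\sum_{k=0}^{N-L}\E\Big[w(\gamma)\big(\E_\gamma[\psi(y)|\F_{k+L}]-\E_\gamma[\psi(y)|\F_k]\big)^2\Big].
\end{equation}
Summed over $\gamma$ and $y$, the left-hand side is $L\,\E\|\psi\|_3^3\asymp Lf_N(3)$.

In the $k$th term on the right, keep only paths $\gamma=\gamma^1\gamma^2\gamma^3$ of the following form. The piece $\gamma^1$ is counted in $\phi(x)$ for some $x$. The piece $\gamma^3$ is counted in $Z_{k+L,N}(v(x),y)$. The piece $\gamma^2$ is one fixed connection through $D_x$, so that $w(\gamma^2)\ge c_L$. For such a path,
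\[
\E_\gamma[\psi(y)|\F_{k+L}]=\Phi_{\gamma^3}:=\frac{\E[w(\gamma^3)\psi(y)\,|\,\F_{k+L}]}{\E w(\gamma^3)}.
\]
The $k$th term of \eqref{cubic} is therefore at least
\[
c_L\,\E w(\gamma^3)\,\E\big[w(\gamma^1)\operatorname{Var}(\Phi_{\gamma^3}|\F_k)\big]\ge c_L\,\E w(\gamma^3)\,\E\big[w(\gamma^1)(\partial_x\Phi_{\gamma^3})^2\big].
\]
Summing over $\gamma^3$ and $y$, we have $\sum\E w(\gamma^3)\le C$ and $\sum\E w(\gamma^3)\,\partial_x\Phi_{\gamma^3}=\Delta(x)$. Apply the Schwarz inequality and then sum over $\gamma^1$ and $x$. This gives $f_N(3)\ge c_L\sum_k\E\sum_x\phi(x)\Delta(x)^2$. By \eqref{Del} and \eqref{M}, inequality \eqref{renew} holds for $r=3$.

\emph{Step 5: conclusion.} If $r$ is tame, then $\sum_Ns^Nf_N(r)$ is finite for $s<1$. Multiply \eqref{renew} by $s^N$, sum, cancel this series, and let $s\uparrow1$. We get $\sum_t\chi_t^{r-1}<\infty$. For $r=2$, Lemma \ref{llt} gives $\chi_t\ge c(1+t)^{-(d-1)/2}$, so $d\ge4$. For $r=3$, we have $\chi_t=f_t(2)$.
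\end{proof}

\subsection{An $L^2$ estimate after truncation}\label{s:trunc}

We will apply this subsection to the \emph{reversed model} as well. There, paths are read backward and the layers are taken in the opposite order. Its slab matrices are transposes of the original ones, so its moments are comparable to $f_t(p)$ by \eqref{super}. Lemmas \ref{ker}, \ref{mom} and \ref{llt} remain valid for it. Indeed, the cutting arguments use only \eqref{green}, ellipticity, and the fact that the weight of a path depends only on the sites that it visits.

We use the Efron--Stein inequality in the following form. If changing the $v$th of a family of independent variables changes a function by at most $c_v$, then its variance is at most $\sum_vc_v^2$. Define
\[
\cJ(\phi):=\sum_{t\ge0}\|\phi\cE\bar Z_t\|_2^2.
\]

\begin{lemma}\label{bw}
For $\F_k$-measurable $\phi$,
\begin{equation}\label{SL}
\E\big[\|\phi Q_{k,n}\|_2^2\,\big|\,\F_k\big]\le C\sum_{t=0}^{n-k}\|\phi\cE\bar Z_t\|_2^2\,f_{n-k-t}(2).
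\end{equation}
\end{lemma}

\begin{proof}
Given $\F_k$, the mean of $\phi Q_{k,n}$ is at most $\phi\cE\bar Z_{n-k}$. This accounts for the term $t=n-k$.

Reveal the layers in the order $n,n-1,\dots,k+1$. When layer $r$ is revealed, apply \eqref{visit} with $i=r-1$ and $j=r$. Changing the site $v_r$ changes the conditional mean of $(\phi Q_{k,n})(y)$ by at most
\[
C(\phi\cE\bar Z_{r-1-k}\cE)(v)\,(\cE Z_{r,n})(v,y).
\]
Apply the Efron--Stein inequality, and sum over $y$, $v$ and $r$. The result follows from
\[
\sum_y\E[(\cE Z_{r,n})(v,y)^2]\le Cf_{n-r}(2)\le Cf_{n-r+1}(2).\qedhere
\]
\end{proof}

Fix $L\ge1$, nonincreasing thresholds $A_j\in(0,\infty]$, and a finitely supported probability vector $\phi_0$ with $\|\phi_0\|_\infty\le A_0$. Define, for $j\ge1$,
\[
\psi_j:=\phi_{j-1}Q_{(j-1)L,jL},\qquad\phi_j:=\psi_j\one_{\{\psi_j\le A_j\}},\qquad\kappa_j:=\psi_j-\phi_j,\qquad\rho_j:=\E\|\kappa_j\|_1.
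\]
In words, we discard the mass at every site where it exceeds the threshold. Constants below do not depend on $\phi_0$ or on the thresholds.

For $i\le n$, we have
\begin{equation}\label{split}
\phi_iQ_{iL,nL}=\phi_n+\sum_{i<j\le n}\kappa_jQ_{jL,nL}.
\end{equation}
Taking $i=0$ and using \eqref{M} with $p=1$, we find that
\begin{equation}\label{massb}
\sum_j\rho_j\le C,\qquad c-C\sum_j\rho_j\le\E\|\phi_n\|_1\le C.
\end{equation}

\begin{lemma}\label{fw}
We have
\begin{equation}\label{L2}
\E\|\phi_n\|_1^2\le C+C_L\sum_{j<n}\E\|\phi_j\|_2^2.
\end{equation}
If $d\ge4$ and $\|\phi_0\|_\infty\le n_0^{-3/2}$ for some $n_0\ge1$, then
\begin{equation}\label{Jb}
\E\cJ(\phi_n)\le C(n+n_0)^{-1/2}+C_L\sum_{j<n}(n-j)^{-1/2}\,\E\|\phi_j\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\ge0$ be a bounded deterministic column vector. Set
\[
M_j:=\E[\phi_jQ_{jL,nL}\,g\,|\,\F_{jL}],\qquad M_j':=\E[\phi_jQ_{jL,nL}\,g\,|\,\F_{(j+1)L}].
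\]
Then $0\le M_{j+1}\le M_j'$, so $\E M_{j+1}^2\le\E M_j^2+\E\operatorname{Var}(M_j'|\F_{jL})$. Bound the variance by \eqref{visit} and the Efron--Stein inequality. Since $M_n=\phi_ng$,
\[
\E[(\phi_ng)^2]\le(\phi_0\cE\bar Z_{nL}g)^2+C_L\sum_{j<n}\sum_v\E[(\phi_j\cE)(v)^2]\,(\cE\bar Z_{(n-j-1)L}\,g)(v)^2.
\]
The choice $g=\one$ gives \eqref{L2}.

For \eqref{Jb}, take $g=(\cE\bar Z_t)(\cdot,y)$ and sum over $y$ and $t$. By Lemma \ref{llt}, the matrix $\cE\bar Z_s\cE\bar Z_t$ has bounded row and column sums, and its entries are at most $C(1+s+t)^{-3/2}$. Hence its rows have squared $\ell^2$ norm at most $C(1+s+t)^{-3/2}$, and $\|\phi_0\cE\bar Z_s\cE\bar Z_t\|_2^2\le C(n_0+s+t)^{-3/2}$.
\end{proof}

\begin{lemma}\label{kill}
\begin{itemize}
\item[(a)] If $p$ is tame, then $\sum_{j\ge1}\E\|\kappa_j\|_p^p\le C$.
\item[(b)] If $2$ is tame, then $\sum_{j>i}\E\|\kappa_j\|_2^2\le C\,\E\cJ(\phi_i)$ for every $i\ge0$.
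\item[(c)] If $q$ is not tame, then $L$ can be chosen so that, for all finite thresholds,
\[
\sum_{j\ge0}A_j^{1-q}\,\E\|\phi_j\|_q^q\le C_L.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $N\ge iL$, \eqref{split} and \eqref{M} give
\[
\E\|\phi_iQ_{iL,N}\|_p^p\ge c\sum_{i<j\le N/L}\E\|\kappa_j\|_p^p\,f_{N-jL}(p).
\]
For (a), take $i=0$ and bound the left-hand side by $Cf_N(p)$. For (b), bound it by \eqref{SL}. In either case, multiply by $s^{N-iL}$ and sum over $N$. Cancel the finite factor $\sum_ts^tf_t(p)$ and let $s\uparrow1$.

For (c), choose $L$ with $f_L(q)$ so large that \eqref{M} gives
\[
2\,\E\|\phi_j\|_q^q\le\E\|\psi_{j+1}\|_q^q=\E\|\phi_{j+1}\|_q^q+\E\|\kappa_{j+1}\|_q^q.
\]
The sequence $\E\|\phi_j\|_q^q$ is bounded by $CA_0^{q-1}$. Iterating, we get $\E\|\phi_j\|_q^q\le\sum_{i\ge1}2^{-i}\E\|\kappa_{j+i}\|_q^q$. By \eqref{green}, $\|\kappa_{j+i}\|_\infty\le C_LA_j$. Hence
\[
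A_j^{1-q}\,\E\|\phi_j\|_q^q\le C_L\sum_{i\ge1}2^{-i}\rho_{j+i}.
\]
Sum over $j$ and use \eqref{massb}.
\end{proof}

\begin{proposition}\label{minor}
Suppose that $\theta$ is not degenerate and that some $p\in(1,2]$ is tame. Then $d\ge4$. Moreover, $L$, $\phi_0$ and the thresholds can be chosen so that
\begin{equation}\label{goal}
\inf_n\E\|\phi_n\|_1>0,\qquad\sup_n\E\|\phi_n\|_1^2<\infty.
\end{equation}
The same holds in the reversed model.
\end{proposition}

\begin{proof}
By \eqref{massb} and \eqref{L2}, it suffices for \eqref{goal} to make $\sum_j\rho_j$ small and $\sum_j\E\|\phi_j\|_2^2$ finite. The three cases below apply equally to the reversed model.

\emph{Case 1: $2$ is not tame.} Take $\phi_0=\delta_0$, a constant threshold $A\ge1$, and $L$ from Lemma \ref{kill}(c) with $q=2$. That lemma gives
\[
\sum_j\rho_j\le A^{1-p}\sum_j\E\|\kappa_j\|_p^p\le CA^{1-p},\qquad\sum_j\E\|\phi_j\|_2^2\le C_LA.
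\]
So \eqref{goal} holds for large $A$. Since $\E\phi_j\le\delta_0\cE\bar Z_{jL}$, Lemma \ref{llt} then gives
\[
\E\|\phi_j\|_2^2\ge\|\E\phi_j\|_2^2\ge c_L(1+j)^{-(d-1)/2}.
\]
The left-hand side is summable, so $d\ge4$.

In the other two cases, $2$ is tame, and $d\ge4$ by Proposition \ref{noise}(a).

\emph{Case 2: $2$ is tame and $3$ is not.} By Lemma \ref{mom}, some $q\in(2,3)$ is not tame. Take $L$ from Lemma \ref{kill}(c). Set $\beta:=1-1/(q-1)$, which lies in $(0,1/2)$, and fix $b\in(\beta,1/2)$. Let $A_j:=(j+n_0)^{-b}$, and let $\phi_0$ be uniform on $n_0^2$ points of $S$.

Since $2=\beta+(1-\beta)q$, H\"older's inequality and \eqref{massb} give
\[
\E\|\phi_j\|_2^2\le C\big(\E\|\phi_j\|_q^q\big)^{1-\beta}=CA_j\big(A_j^{1-q}\,\E\|\phi_j\|_q^q\big)^{1-\beta}.
\]
By H\"older's inequality again and Lemma \ref{kill}(c),
\[
\sum_j\E\|\phi_j\|_2^2\le C_L\Big(\sum_jA_j^{1/\beta}\Big)^\beta\le C',
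\]
where $C'$ does not depend on $n_0$.

Average \eqref{Jb} over the indices $1,\dots,n$. Some $i\le n$ satisfies $\E\cJ(\phi_i)\le C''n^{-1/2}$. Also, $\cJ(\phi_0)\le Cn_0^{-1/2}$. Lemma \ref{kill}(b) now gives
\[
\sum_{j>n}\E\|\kappa_j\|_2^2=O\big((n+n_0)^{-1/2}\big)\qquad\text{uniformly in $n\ge0$ and $n_0$.}
\]
Since $\rho_j\le(j+n_0)^b\,\E\|\kappa_j\|_2^2$, summation over dyadic ranges of $j+n_0$ gives $\sum_j\rho_j=O(n_0^{b-1/2})$. This is small for large $n_0$.

\emph{Case 3: $2$ and $3$ are tame.} Take $L=1$, $\phi_0=\delta_0$ and $A_j=\infty$. Then $\rho_j=0$ and $\E\|\phi_j\|_2^2\asymp f_j(2)$. We must show that $\Sigma_n:=\sum_{t\le n}f_t(2)$ is bounded.

Averaging \eqref{Jb} as above, we find $i\le n$ with $\E\cJ(\phi_i)\le Cn^{-1/2}\Sigma_n$. By \eqref{SL},
\[
\Sigma_{2n}-\Sigma_n\le C\sum_{N=i}^{2n}\E\|\phi_iQ_{i,N}\|_2^2\le Cn^{-1/2}\Sigma_n\Sigma_{2n}.
\]
That is, $1/\Sigma_n-1/\Sigma_{2n}\le Cn^{-1/2}$. If $\Sigma_n\to\infty$, then summing this over $n,2n,4n,\dots$ gives $\Sigma_n\ge cn^{1/2}$ for every $n$. But Proposition \ref{noise}(b) and the Schwarz inequality give $\Sigma_n=o(n^{1/2})$. Hence $\Sigma_n$ is bounded.
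\end{proof}

\subsection{Construction of $h$ and $h^*$}

\begin{proposition}\label{con}
If $\Lambda_q(\theta)=\Lambda_a(\theta)$, then \eqref{harm} and \eqref{adj} have positive solutions with $\E[hh^*]<\infty$ and $h\in L^p(\PP)$ for some $p>1$. If, in addition, $d\le3$, then $\theta$ is degenerate.
\end{proposition}

\begin{proof}
If $\theta$ is degenerate, then $\sum_zw(0,z)=1$ a.s., and $h=1$ solves \eqref{harm}. In this case $w$ is itself a uniformly elliptic i.i.d.\ environment. It is nonnestling by \eqref{mass} and Jensen's inequality. The density given by Theorem \ref{untilted} solves \eqref{adj}.

Now let $\theta$ be nondegenerate. By Propositions \ref{tame} and \ref{minor}, $d\ge4$ and \eqref{goal} holds in both models.

\emph{Existence.} For $s\in(e^{-a},1)$, set
\[
V_s:=(1-s)\sum_yG(0,y)s^{\ip uy},\qquad V_s^*:=(1-s)\sum_xG(x,0)s^{-\ip ux}.
\]
By \eqref{green}, \eqref{GZ} and $f_t(1)\le C$, both families are bounded in $L^1(\PP)$. Conditioning on the first step gives
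\[
V_s=(1-s)+\sum_zw(0,z)s^{\ip uz}\,V_s\circ T_z.
\]
Hence $V_s-\sum_zw(0,z)V_s\circ T_z\to0$ in $L^1$ as $s\uparrow1$.

Koml\'os' theorem \cite{Ko} states that every $L^1$-bounded sequence has a subsequence along which the Ces\`aro means converge a.s.\ to an integrable limit, and that the subsequence can be chosen so that this persists for all further subsequences. Apply it to $V_s$ with $s\uparrow1$. The limit $h\ge0$ solves \eqref{harm}.

Since $\phi_j\le\phi_0Q_{0,jL}$, we have
\[
\sum_x\phi_0(x)\,V_s\circ T_x\ge c(1-s)\sum_{j\ge0}s^{RLj}\|\phi_j\|_1.
\]
By \eqref{goal}, the right-hand side has mean bounded below and second moment bounded above, uniformly in $s$. The same is true of its Ces\`aro means. The Paley--Zygmund inequality shows that $h$ is not a.s.\ zero. By \eqref{harm} and ellipticity, the event $\{h=0\}$ is shift invariant. Thus $h>0$ a.s. In the reversed model, the same argument produces $h^*$ from $V_s^*$.

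\emph{Integrability of $hh^*$.} For $x\in S$, define $V_s^+(x)$ like $V_s\circ T_{x_1}$, but using only paths that stay in layers $\ge1$. Cutting at the last step from $S_0$ to $S_1$ gives
\begin{equation}\label{plus}
V_s\le C(1-s)+\sum_x\cE(0,x)V_s^+(x).
\end{equation}
The right-hand side has bounded mean and depends only on layers $\ge1$. Similarly, $V_s^*$ is dominated by a variable of bounded mean that depends only on layers $\le-1$. By independence, $\E[V_sV_{s'}^*]\le C$ for all $s,s'$. Fatou's lemma gives $\E[hh^*]\le C$.

\emph{Higher integrability of $h$.} Up to translation, there are only $R$ families $V_s^+(x)$. Refining the subsequence, we may assume that their Ces\`aro means converge a.s.\ to integrable limits $g(x)$. By \eqref{plus}, these are not all zero. By ellipticity, $\E g(x)\ge c$ for every $x$.

Concatenating paths and using Fatou's lemma, we get $g\ge cZ_{0,n}(g\circ T_{nz_*})$. Since $g\circ T_{nz_*}$ is independent of $\F_n$, it follows that $Z_{0,n}\one\le C\,\E[g|\F_n]$. By Doob's inequality and convexity, every probability vector $\nu$ satisfies
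\[
K\,\PP\Big(\sup_n\nu Z_{0,n}\one>K\Big)\le C\max_x\E(g(x)-cK)^+.
\]
The right-hand side tends to $0$ as $K\to\infty$.

Let $W_n:=\|\delta_0Q_{0,n}\|_1$, and note that $W_{n+1}\le CW_n$. For $t\ge1$, let $\sigma$ be the first $n$ with $W_n>t$. By \eqref{cut},
\[
W_{\sigma+n}\le(\delta_0Q_{0,\sigma}\cE)\,Z_{\sigma,\sigma+n}\one,
\]
and the vector in parentheses has mass at most $Ct$. Conditioning on $\F_\sigma$, we find $K>1$ such that
\[
\PP\Big(\sup_nW_n>Kt\Big)\le\frac1{2K}\,\PP\Big(\sup_nW_n>t\Big)\qquad\text{for all }t\ge1.
\]
Hence $\sup_nW_n\in L^p$ for some $p>1$. By \eqref{cut} and ellipticity, the row sums of $Z_{0,n}$ are bounded in $L^p$. So is $V_s$, by \eqref{GZ}. Fatou's lemma gives $h\in L^p$.
\end{proof}

\section{Proof of our results on quenched large deviations}\label{s:qu}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{low}}

Proposition \ref{con} shows that (a) implies (b), with $h\in L^p$. It also shows that (a) forces degeneracy when $d\le3$. A degenerate $\theta$ clearly satisfies (a).

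Assume (b). By ellipticity, $|\log h\circ T_z-\log h|\le C$ for $z\in U$. For large $K$, the ergodic theorem shows that the set $\{x:|\log h(T_x\omega)|\le K\}$ has positive density in every macroscopic cube. So each $x$ is within distance $o(|x|)$ of this set, and
\begin{equation}\label{sub}
\log h(T_x\omega)=o(|x|)\qquad\PP\text{-a.s.}
\end{equation}
Iterating \eqref{harm} gives $h(\omega)=\sum_\gamma w(\gamma)h(T_{\gamma_t}\omega)$, where the sum is over paths of length $t$ from $0$. By \eqref{sub}, $\log\Xi_t=o(t)$, which is (a).

For uniqueness, take $h$ and $h^*$ from Proposition \ref{con}, normalized so that $\E[hh^*]=1$. By \eqref{doob} and \eqref{adj}, the measure $d\Q=hh^*d\PP$ is $\hat\pi^\theta$-invariant. If $h'$ is another positive solution of \eqref{harm}, then $\min(h'/h,K)$ is bounded and superharmonic for $\hat\pi^\theta$. By invariance, it is harmonic. By the ergodicity in Lemma \ref{koz}, it is constant. Letting $K\to\infty$ completes the proof of Theorem \ref{main}.

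The degenerate tilts are the zeros of the real analytic function $\theta\mapsto\operatorname{Var}\sum_z\pi(0,z)e^{\ip\theta z}$. The functions $e^{\ip\theta z}$, $z\in U$, are linearly independent. So this variance vanishes identically only for a deterministic environment. Otherwise its zero set is closed and Lebesgue null, and Corollary \ref{low} follows from Theorems \ref{main} and \ref{reg}. \qed

\subsection{Proof of Theorem \ref{min}}

By Theorem \ref{reg}, $\Lambda_q(\theta)=\Lambda_a(\theta)$. We have just constructed the invariant measure $d\Q_\xi=hh^*d\PP$.

Let $(\pi',\Q')$ be any admissible pair in \eqref{ros}, with mean step $\xi'$. Then
\[
\int\sum_z\pi'(\omega,z)\big(\log h(T_z\omega)-\log h(\omega)\big)\,d\Q'=0.
\]
Indeed, invariance gives this when $\log h$ is truncated at $\pm K$. The increments are bounded uniformly in $K$, so we may let $K\to\infty$. By \eqref{doob},
\begin{equation}\label{ent}
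H(\pi',\Q')=\ip\theta{\xi'}-\Lambda_a(\theta)+\int\sum_z\pi'\log\frac{\pi'}{\hat\pi^\theta}\,d\Q'.
\end{equation}

First take $(\pi',\Q')=(\hat\pi^\theta,\Q_\xi)$. Then
\[
I_a(\xi')\le I_q(\xi')\le H(\hat\pi^\theta,\Q_\xi)=\ip\theta{\xi'}-\Lambda_a(\theta)\le I_a(\xi').
\]
Equality holds throughout. Hence $\xi'=\nabla\Lambda_a(\theta)=\xi$, and this pair is a minimizer.

For any other minimizer at $\xi$, the integral in \eqref{ent} vanishes. So $\pi'=\hat\pi^\theta$ holds $\Q'$-a.s. By Lemma \ref{koz}, the kernels agree $\PP$-a.s.\ and $\Q'=\Q_\xi$. \qed

\subsection{The restriction to $\mathcal C$}\label{s:ex}

Take $d\ge2$ and a nestling walk satisfying (T), so that $\min\Lambda_a=0$. By \cite{S}, the displacement within a regeneration block has an exponential moment, uniformly over the times in the block. The mean increment over a block after the first is a positive multiple of $\xi_o\ne0$. Hence, for $\theta=-\varepsilon\xi_o$ with small $\varepsilon>0$, there is an $\varepsilon'>0$ such that
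\[
\sum_yP_o(X\text{ visits }y)\,e^{\ip\theta y+\varepsilon'|y|}<\infty.
\]
In particular, $\Lambda_q(\theta)=\Lambda_a(\theta)=0$.

Suppose that \eqref{harm} had a positive solution. The h-transformed walk would visit $y$ with probability
\[
P_o^\omega(X\text{ visits }y)\,e^{\ip\theta y}\,\frac{h(T_y\omega)}{h(\omega)}.
\]
The proof of \eqref{sub} applies to any $\theta$, so these probabilities would be summable in $y$. The walk would then visit only finitely many sites, which ellipticity rules out. Thus (a) does not imply (b) at this $\theta\notin\mathcal C$.

\end{document}
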